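\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{An elementary proof of local-global divisibility\\
by $p^2$ in elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

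\begin{document}
\maketitle

\begin{abstract}
Let $p>3$ be a prime and let $k$ be a number field not containing the
degree $p$ subfield of $\Q(\zeta_{p^2})$. According to a theorem of
Paladino, Ranieri and Viada, an elliptic curve over $k$ without
$k$-rational points of order $p$ satisfies the local-global principle for
divisibility by $p^2$. We give a short, self-contained proof. After the
usual translation into cocycles, it consists of linear algebra with
$2\times2$ matrices, and it requires no classification of Galois images.
\end{abstract}

\section{Introduction}

Fix a commutative algebraic group $\mathcal A$ over a number field $k$ and
an integer $q\geq1$. The \emph{Local-Global Divisibility Problem} of
Dvornicich and Zannier \cite{DZ1} reads as follows.

\medskip\noindent\textsc{Problem}: \emph{If a point of $\mathcal A(k)$ lies
in $q\mathcal A(k_v)$ for all but finitely many places $v$ of $k$, must it
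lie in $q\mathcal A(k)$?}

\medskip\noindent The problem reduces at once to prime powers $q=p^n$. For
the multiplicative group it is settled by the Grunwald--Wang theorem; the
survey \cite{DP} describes what is known for other groups.

For an elliptic curve $\E$, the answer is yes when $q=p$ \cite{DZ1}. It is
also yes for all powers of $p$ when $k\cap\Q(\zeta_p)=\Q$ and $\E$ has no
$k$-rational isogeny of degree $p$ \cite{DZ2}. Here $\zeta_m$ denotes a
primitive $m$th root of unity. For $q=p^2$, Paladino, Ranieri and Viada gave
a criterion in terms of torsion points. The purpose of this note is to
prove it in a simple way.

\begin{thm}[{\cite[Theorem 1]{PRV1}}]\label{main}
Let $\E$ be an elliptic curve over a number field $k$ and let $p>3$ be a
prime. Assume that $\E(k)$ has no point of order $p$, and that the subfield
$L\subset\Q(\zeta_{p^2})$ with $[L:\Q]=p$ is not contained in $k$. If
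$P\in\E(k)$ lies in $p^2\E(k_v)$ for all but finitely many places $v$, then
$P\in p^2\E(k)$.
\end{thm}

As observed in \cite{PRV1,PRV2}, such a criterion bounds the exceptional
primes independently of the curve.

\begin{cor}
For each $d\geq 1$ there is a constant $C(d)$ such that local-global
divisibility by $p^2$ holds for all primes $p>C(d)$ and all elliptic curves
over number fields of degree $d$.
\end{cor}

\begin{proof}
By Merel's theorem \cite{Mer}, the rational torsion points of these curves
have order at most some $B(d)$. Take $C(d)=\max\{3,d,B(d)\}$.
\end{proof}

Theorem~\ref{main} fails for $p=3$, by an example of Creutz over $\Q$
\cite{Cre}. It also fails without a hypothesis on $k$: for
$p\equiv2\pmod3$, Gillibert and Ranieri found counterexamples in which
$\E[p]$ is irreducible (see \cite[Section 5]{GR} and
\cite[Section 4.1]{Ran}).

The argument in \cite{PRV1} first determines the group
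$G_1=\Gal(k(\E[p])/k)$ by means of the isogeny criterion. (That criterion
is quoted there for arbitrary $k$, a generality which the examples just
mentioned rule out.) It then combines the vanishing result
\cite[Proposition 3.2]{DZ1} with inflation-restriction sequences for
auxiliary fields. Later work treats all powers of $p$, under different
hypotheses. In \cite{PRV2} it is assumed that
$\zeta_p+\zeta_p^{-1}\notin k$. Lawson and Wuthrich \cite{LW} give a
simplified treatment over $\Q$. Gillibert and Ranieri \cite{GR} use Frattini
subgroups to settle the case where a Sylow $p$-subgroup of $G_1$ is
normalized by an element of $G_1$ of order dividing $p-1$ without eigenvalue
$1$. Ranieri \cite{Ran} combines \cite{PRV2,PRV3,GR} with the classification
of the subgroups of $\GL_2(\F_p)$ to list the groups $G_1$ that occur in
counterexamples. His list yields Theorem~\ref{main} except when $G_1$ has
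order $3$ or $6$.

The proof below uses none of these results. Its only arithmetic inputs are
the Chebotarev theorem and the Weil pairing. A locally trivial cocycle gives
an equivariant linear map $f$ from a space of $2\times2$ matrices to
$\F_p^2$, such that $f(A)$ always lies in the image of $A$. If
$p\nmid|G_1|$, we determine $f$ by testing it on singular matrices or by
averaging. If $p$ divides $|G_1|$, the main point is that one coordinate of
the cocycle is proportional to one matrix entry, while the two transform
differently under conjugation. This second case needs no hypothesis on $k$.

Several ingredients are borrowed, although we prove them again. The
cohomological criterion, the passage to a Sylow subgroup and the idea of
separating cases by the dimension of the space of matrices come from
\cite{DZ1}. The reduction to cocycles with values in $\E[p]$ is from
\cite[Section 2.2]{GR} and \cite[Section 5.2]{Ran}. Equivariant maps such as
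$f$, and comparisons of eigenvalues of conjugation, appear in
\cite{PRV2,LW,GR}. The formula for $\sigma^p$ in Proposition~\ref{wild} is in
\cite[Section 5.1]{Ran}, and the use of the central element $-1$ there is an
instance of Sah's lemma. Section~\ref{sec2} contains the reductions and
Section~\ref{sec3} the two cases.

\section{Preliminary results}\label{sec2}

Throughout, $p>3$ is a prime. A choice of basis identifies $M=\E[p^2]$ with
$(\Z/p^2\Z)^2$ and $G=\Gal(k(\E[p^2])/k)$ with a subgroup of
$\GL_2(\Z/p^2\Z)$. Then $G_1$ is the reduction of $G$ modulo $p$. Put
$V=M/pM=\F_p^2$, with standard basis $e_1,e_2$. Vectors are columns, even
when written in a line. The map $v\mapsto pv$ identifies $V$ with
$pM=\E[p]$, so $\E(k)$ has no point of order $p$ exactly when $V^G=0$.

\begin{defn}[Dvornicich, Zannier \cite{DZ1}]
A cocycle $Z\colon G\to M$ is \emph{locally trivial} if $Z(g)\in(g-1)M$ for
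every $g\in G$. The classes of these cocycles form the subgroup $\Hloc(G,M)$
of $H^1(G,M)$.
\end{defn}

\begin{thm}[{\cite[Proposition 2.1]{DZ1}}]\label{criterion}
If $\Hloc(G,M)=0$, then every $P\in\E(k)$ that lies in $p^2\E(k_v)$ for all
but finitely many $v$ lies in $p^2\E(k)$.
\end{thm}

\begin{proof}
Choose $D\in\E(\bar k)$ with $p^2D=P$. The field $F=k(\E[p^2],D)$ is Galois
over $k$. By the Chebotarev theorem, each $g\in\Gal(F/k)$ is a Frobenius
element above a place where $P$ is divisible by $p^2$. Hence $g$ fixes
$D-m_g$ for some $m_g\in M$, that is, $gD-D=(g-1)m_g$. This shows that
$F=k(\E[p^2])$ and that $g\mapsto gD-D$ is a locally trivial cocycle of $G$.
It therefore equals $g\mapsto(g-1)m$ for some $m\in M$, and $D-m\in\E(k)$.
\end{proof}

Recall that \emph{a cocycle $Z\colon G\to M$ is a coboundary as soon as its
restriction to a Sylow $p$-subgroup $S$ is one}. Indeed, we may assume
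$Z|_S=0$, and then $w=\sum_{t\in G/S}Z(t)$ is well defined and satisfies
$w=[G:S]\,Z(g)+gw$ for all $g\in G$.

\begin{lem}\label{reduction}
If $V^G=0$, every class in $H^1(G,M)$ killed by $p$ is represented by $pz$,
for some cocycle $z\colon G\to V$.
\end{lem}

\begin{proof}
Let $Z$ represent the class, with $pZ(g)=(g-1)m$ for all $g$. Multiplying by
$p$ shows that $pm$ is fixed by $G$. So $pm=0$, and $m=pm'$ with $m'\in M$.
The cocycle $Z(g)-(g-1)m'$ is killed by $p$, hence takes its values in $pM$.
\end{proof}

The kernel of $G\to G_1$ has the form $H=\{1+pA: A\in\hh\}$, where $\hh$ is
a subspace of $\mathrm{Mat}_2(\F_p)$ stable under conjugation by $G$. Let
$z\colon G\to V$ be a cocycle such that $pz$ is locally trivial. For
$g,s\in G$ and $s'=gsg^{-1}$, expanding $z(s'g)=z(gs)$ gives
\begin{equation}\label{conj}
z(s')=gz(s)+(1-s')z(g).
\end{equation}
Since $H$ acts trivially on $V$, the map $f\colon\hh\to V$ defined by
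$f(A)=z(1+pA)$ is linear. By \eqref{conj} and local triviality,
\begin{equation}\label{f}
f(gAg^{-1})=gf(A)\quad\text{and}\quad f(A)\in AV
\qquad(g\in G,\ A\in\hh).
\end{equation}
When $\hh$ is large, the second property alone determines the form of $f$.

\begin{lem}\label{linear}
Let $\hh\subseteq\mathrm{Mat}_2(\F_p)$ be any subspace of dimension at least
$3$, and let $f\colon\hh\to V$ be a linear map with $f(A)\in AV$ for all
$A$. Then there is $v\in V$ such that $f(A)=Av$ for all $A$.
\end{lem}

\begin{proof}
Write $\hh=\{A:\tr(TA)=0\}$, where possibly $T=0$. The statement is
unaffected by independent changes of basis in the source and the target of
the maps $A$. These replace $T$ by any matrix of the same rank, so we may
assume that $T$ has zero diagonal. Then $\hh$ contains the diagonal
matrices. We have $f\sm1000=v_1e_1$ and $f\sm0001=v_2e_2$ for some
$v=(v_1,v_2)$. After subtracting the map $A\mapsto Av$, we may assume that
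$f$ kills the diagonal matrices. For $A=\sm abcd\in\hh$ and
$\varepsilon=\pm1$ we now get
\[
f(A)=f\begin{pmatrix}\varepsilon c&b\\ c&\varepsilon b\end{pmatrix}
\in\F_p\begin{pmatrix}\varepsilon\\1\end{pmatrix}.
\]
These two lines are distinct, so $f(A)=0$.
\end{proof}

\section{Local-global divisibility by \texorpdfstring{$p^2$}{p2}}\label{sec3}

In the next two propositions we assume $V^G=0$. We fix a cocycle
$z\colon G\to V$ such that $pz$ is locally trivial, and we let
$f\colon\hh\to V$ be the associated linear map.

\begin{pro}[The case of order prime to $p$]\label{tame}
If $p\nmid|G_1|$ and $L\not\subseteq k$, then $pz$ is a coboundary.
\end{pro}

\begin{proof}
Here $H$ is the Sylow $p$-subgroup of $G$. It suffices to find $v\in V$ with
$f(A)=Av$ for all $A\in\hh$, because $pz|_H$ is then the coboundary of any
lift of $v$ to $M$. If $\dim\hh\geq3$, Lemma~\ref{linear} provides $v$. We
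show that $f=0$ if $\dim\hh\leq2$.

By the Weil pairing, $\det G\cong\Gal(k(\zeta_{p^2})/k)$, and the order of
this group is divisible by $[kL:k]=p$. Hence $\det H\neq1$. As
$\det(1+pA)=1+p\tr A$, the kernel of the trace is a $G_1$-stable hyperplane
of $\hh$. By Maschke's theorem, $\hh$ is therefore a sum of $G_1$-stable
lines. Let $\F_pA$ be such a line, and write $f(A)=Au$ with $u\in V$. For
$g\in G_1$, the matrix $g^{-1}Ag$ is a multiple of $A$, so \eqref{f} gives
\[
f(A)=gf(g^{-1}Ag)=g(g^{-1}Ag)u=Agu.
\]
Sum over $g\in G_1$. Since $\sum_g gu\in V^G=0$, we obtain $|G_1|f(A)=0$,
and so $f(A)=0$.
\end{proof}

\begin{pro}[The case of order divisible by $p$]\label{wild}
If $p$ divides $|G_1|$, then $pz$ is a coboundary.
\end{pro}

\begin{proof}
Choose the basis so that some $\sigma\in G$ reduces to $1+N$, where
$N=\sm0100$. Suppose first that some $g\in G$ moves the line $\F_pe_1$. In
the basis $e_1,ge_1$, the reductions of $\sigma$ and $g\sigma g^{-1}$ are
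nontrivial upper and lower unitriangular matrices, so they generate
$\SL_2(\F_p)$. Thus $G$ contains an element $-(1+pA)$, and with it its $p$th
power $-1$. Applying \eqref{conj} to conjugation by $-1$ gives
$2z(s)=(1-s)z(-1)$ for all $s\in G$, and we are done.

We may therefore assume that $G_1$ is upper triangular. Then
$S=\langle H,\sigma\rangle$ is a normal Sylow $p$-subgroup of $G$.

\smallskip
\emph{Step 1: $N\in\hh$, and $f$ kills every upper triangular matrix of
$\hh$.} Put $\nu=\sigma-1$. As $\nu^2\equiv0\pmod p$, we have
$p\nu^2=\nu^4=0$. Since $p>3$, the binomial formula gives $\sigma^p=1+pN$.
Hence $N\in\hh$ and
\[
f(N)=z(\sigma^p)=\sum_{i=0}^{p-1}(1+iN)z(\sigma)=0.
\]
If $A\in\hh$ is upper triangular, then $gAg^{-1}-A\in\F_pN$ for all
$g\in G$. By \eqref{f}, it follows that $f(A)\in V^G=0$.

\smallskip
\emph{Step 2: $z(S)\subseteq\F_pe_1$.} For $s\in S$ write
\[
s=\begin{pmatrix}1+pa&b\\ p\,c(s)&1+pd\end{pmatrix},\qquad
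z(s)=\begin{pmatrix}x(s)\\y(s)\end{pmatrix}.
\]
Both $c$ and $y$ are homomorphisms $S\to\F_p$. We claim that $c(s)=0$
implies $y(s)=0$. If $p\mid b$, then $s\in H$ and Step 1 applies. If $b$ is
a unit, local triviality gives $m=(m_1,m_2)\in M$ with
\[
pz(s)=(s-1)m=(pam_1+bm_2,\ pdm_2).
\]
The first coordinate forces $p\mid m_2$, so the second one vanishes. This
proves the claim, and consequently $y=\alpha c$ for some $\alpha\in\F_p$.

As $e_1\notin V^G$, some $g\in G$ reduces to $\sm{\lambda}{*}{0}{\mu}$ with
$\lambda\neq1$. Let $s\in S$ and $s'=gsg^{-1}$. The second coordinate of
\eqref{conj} and the lower left entry of $s'g=gs$ give, respectively,
\[
y(s')=\mu\,y(s)\qquad\text{and}\qquad c(s')=\lambda^{-1}\mu\,c(s).
\]
Since $y=\alpha c$, we get $\mu y(s)=\lambda^{-1}\mu y(s)$. Thus $y(s)=0$.

\smallskip
\emph{Step 3: $z|_S$ is a coboundary.} Let $A=\sm abcd\in\hh$ with
$c\neq0$. Adding a suitable multiple of $N$ makes $A$ singular and does not
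change $f(A)$. By \eqref{f}, the vector $f(A)$ is then a multiple of the
first column $(a,c)$. By Step 2 it lies in $\F_pe_1$, so it is zero.
Together with Step 1, this gives $z|_H=0$. Finally,
$z(\sigma)=x(\sigma)e_1=(\sigma-1)x(\sigma)e_2$. So $z$ agrees with the
coboundary of $x(\sigma)e_2$ on $H$ and at $\sigma$, hence on $S$. As $S$ is
a Sylow $p$-subgroup, $pz$ is a coboundary on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis on torsion says that $V^G=0$. By Lemma~\ref{reduction} and
Propositions~\ref{tame} and~\ref{wild}, the group $\Hloc(G,M)$ has no
element of order $p$. Being killed by $p^2$, it is zero, and
Theorem~\ref{criterion} applies.
\end{proof}

\begin{rem}
In Theorem~\ref{main} it is enough to assume
$\zeta_{p^2}+\zeta_{p^2}^{-1}\notin k$ instead of $L\not\subseteq k$. This
also recovers \cite[Theorem 1]{PRV2} for $n=2$ and $p>3$. Indeed, with no
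hypothesis on $k$, the arguments above leave open only the case where
$p\nmid|G_1|$, the module $\hh$ is irreducible of dimension $2$, and
$f\neq0$. Then $f$ is an isomorphism, and $\hh$ is a plane in the
$3$-dimensional space of matrices of trace zero. The invariant form
$\tr(AB)$ is nondegenerate on that space, hence nonzero on $\hh$, hence
nondegenerate on $\hh$ by irreducibility. Transporting it to $V$ gives
$\det G_1\subseteq\{\pm1\}$. Since $\det H=1$, the group $\det G$ has order
prime to $p$. So $\det G\subseteq\{\pm1\}$, which means that
$\zeta_{p^2}+\zeta_{p^2}^{-1}\in k$.
\end{rem}

\end{document}
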